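# The smallest boards on which a leaper realises a pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beluhov determined the boards on which a free leaper can travel between two side-adjacent cells. There are boundedly many minimal boards, and they are governed by a bounded tail of the leaper's even continued fraction. He asked which other journeys, and which finite patterns, have each of these two properties, and how large the constants are. We classify both completely and give bounds of the right order for the constants. We also give an explicit formula for the boards, for all coprime skew leapers and all patterns outside one degenerate family, with an additive error linear in the diameter of the pattern.

## 1. Introduction

### Definitions

The $(p,q)$-leaper $L$ moves by $(\pm p,\pm q)$ and $(\pm q,\pm p)$. Throughout, $0<p<q$ and $\gcd(p,q)=1$. (The problems below reduce to coprime leapers [1, §14], and omitting $(0,1)$ and $(1,1)$ does not affect them.) If $p+q$ is odd, $L$ is *free* and connects all of $\mathbb Z^2$. Otherwise its components on $\mathbb Z^2$ are the two cosets of
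$$\Omega=\{(x,y):x+y\text{ is even}\}.$$

If $p\ge2$, write
$$q=2cp+\rho,\qquad c\ge1,\qquad 0<r:=|\rho|<p. \tag{1}$$
Iterating $(p,q)\mapsto(r,p)$ gives the *tails* $L=L_\kappa,L_{\kappa-1},\dots,L_1$, where $L_i=(p_i,q_i)$ and $p_1=1$. The number $\kappa$ is the *depth* of $L$. Put $\delta_i=q_i-p_i$.

A *pattern* is a finite set $S\subset\mathbb Z^2$ with $|S|\ge2$. A *realisation* of $S$ on a board is a translate of $S$ lying in one component of the leaper graph of that board. The board with $p+q+w$ rows and $p+q+z$ columns has *offsets* $(w,z)$. Let
$$U_L(S)=\{(w,z):L\text{ realises }S\text{ on the board with offsets }(w,z)\}.$$
This set is closed upwards in the coordinatewise order. Its minimal points are the *minimal boards*.

### Previous results

Rhodes and Wilson [3] and Knuth [2] proved that a free leaper connects the whole $m\times n$ board, $2\le m\le n$, if and only if $m\ge p+q$ and $n\ge2q$.

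Beluhov [1, Theorem 2] proved that a free leaper joins some two side-adjacent cells if and only if, up to transposition, the offsets are at least one of the following:

- $(0,0)$;
- $(1-q_1,\ q_2-1)$, when $\kappa\ge2$;
- $(-q_1,\ q_3-q_1-1)$, when $\kappa\ge3$ and $q_2\equiv1\pmod{2q_1}$.

In [1, §14] he asked which journeys and patterns have the following properties, and how to estimate the constants in them.

**(a)** The number of minimal boards is bounded independently of $L$.

**(b)** There is a $k$ such that $U_L(S)=U_{L_k}(S)$ for every $L$ of depth at least $k$.

To my knowledge, two side-adjacent cells form the only pattern for which these questions had been answered.

### New results

Let $D$ be the diameter of $S$ in the maximum norm, and let $\Lambda$ be the group generated by the differences of its cells. Let $g_x$ and $g_y$ be the greatest common divisors of the horizontal and vertical differences. Call $S$:

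- *monochromatic* if $\Lambda\subseteq\Omega$, and *bichromatic* otherwise;
- *checkered* if $g_x=g_y=g$ and $\Lambda\subseteq g\Omega$;
- *degenerate* if it is monochromatic and lies in one row or one column.

**Theorem A.**

1. Property (a) holds if and only if $S$ is bichromatic or checkered. There are then at most $1815D$ minimal boards, and the order $D$ cannot be improved in general.
2. Property (b) holds if and only if $S$ is bichromatic. The least admissible $k$ then satisfies $D/2\le k\le80D+40$.

An *$(a,b)$-journey*, where $0\le a\le b$ and $b\ge1$, is a walk whose ends are one $(a,b)$-leap apart.

**Corollary.** For $(a,b)$-journeys, (a) holds if and only if $a+b$ is odd or $a=b$, and (b) holds if and only if $a+b$ is odd.

Thus $(1,2)$-journeys have both properties, $(1,1)$-journeys have only (a), and $(1,3)$-journeys have neither.

The second theorem locates the boards. For $2\le i\le\kappa$, let $\zeta_i(S)$ be given by the first applicable line of the table. Put $\zeta_i(S)=\infty$ if no line applies.

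| line | $\Lambda$ is contained in | $\zeta_i(S)$ |
|---|---|---|
| 1 | $\mathbb Z(\delta_i,\delta_i)$ or $\mathbb Z(\delta_i,-\delta_i)$ | $-p_i$ |
| 2 | $\delta_i\Omega$ | $0$ |
| 3 | $2p_{i-1}\mathbb Z^2$ | $q_i-p_i$ |
| 4 | $\langle(2,0),(\delta_i,\delta_i)\rangle$ or $\langle(2,0),(p_i,p_{i-1})\rangle$ | $q_i$ |

Let $S^T$ be the transpose of $S$. Let $V$ consist of $(0,0)$ and all finite points $(-p_i,\zeta_i(S))$ and $(\zeta_i(S^T),-p_i)$.

**Theorem B.** Suppose that $L$ realises $S$ on $\mathbb Z^2$.

1. For every $v\in V$ we have $v+(2D,2D)\in U_L(S)$.
2. If $S$ is nondegenerate, every $u\in U_L(S)$ satisfies $u\ge v-(300D,300D)$ for some $v\in V$.
3. If $S$ is bichromatic or checkered, a subset of at most three points of $V$ suffices in part 2.

For $S=\{(0,0),(0,1)\}$ and free $L$ with $\kappa\ge2$, we get $V=\{(0,0),(-q_1,q_2)\}$. Beluhov's exact formula remains sharper for that one pattern. Our numerical constants are not optimised.

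Several ideas come from earlier work. Projection graphs, zigzags, the pairing of $q$-steps, and induction along tails with fixed offsets are from [1]. Section 3 is an accelerated form of the lifting and lowering used there. The use of 4-cycles in Lemma 1 appears in [2]. The main new ingredients are the transfer of whole patterns between tails (Lemma 4 and Proposition 7) and the obstructions in Section 5. The only result used without proof is the connectivity theorem of [2, 3].

## 2. Projections

All intervals are integer intervals, and $\sim$ means "in the same component". Reflecting $S$ in an axis does not change $U_L(S)$, and transposing $S$ swaps the two offsets. We write $U_i=U_{L_i}(S)$. We write $(w,\infty)\in U_i$ if $(w,z)\in U_i$ for some $z$.

Put $p_{\kappa+1}=q$, so that $q_i=p_{i+1}$ for all $i$. By (1),
$$\delta_{i+1}=\delta_i\quad\text{or}\quad\delta_{i+1}\ge p_i+q_i. \tag{2}$$
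Since $p_1=1\le\delta_1$, the ratio $p_i/i$ is nondecreasing. In particular $p_i\ge i$.

Let $\Pi(s,t,I)$ be the graph on the interval $I$ in which points at distance $s$ or $t$ are joined. For a board $I\times J$, put $X=\Pi(p,q,I)$ and $Y=\Pi(p,q,J)$. We identify columns with vertices of $X$ and rows with vertices of $Y$. A leaper walk is a pair of walks in $X$ and $Y$ in which one takes a $p$-step exactly when the other takes a $q$-step.

A row with a $q$-edge also has a $p$-edge. In a row with a $p$-edge, cells at distance $2q$ are connected. In a row with a $q$-edge, so are cells at distance $2p$.

Call a row or column *pivotal* if it lies on a 4-cycle $\{u,u+p,u+q,u+p+q\}$. From a pivotal column, the leaper can follow any walk of $Y$ while staying in the four columns of the cycle. If that walk has an even number of steps of each length, the leaper returns to its column. If it has an odd number of each, the leaper ends at the opposite vertex of the cycle.

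**Lemma 1.**

1. If $w,z\ge1$, then two cells, each in a pivotal row or column, are connected on the board whenever they are connected on $\mathbb Z^2$.
2. If $z\ge q$, the leaper can follow every walk of $Y$ from every column. In a row with a $q$-edge, cells at even distance are connected. Two cells of the board that are connected on the strip $\mathbb Z\times J$ are connected on the board.

*Proof.* Suppose that $|I|\ge s+t$ and that $x$ and $x+\alpha s-\beta t$ lie in $I$, with $\alpha,\beta\ge0$. Then they are joined in $I$ by a walk with $\alpha$ steps $+s$ and $\beta$ steps $-t$. Indeed, while both kinds of step remain, at least one stays in $I$. After that, the walk runs monotonically to its target.

(1) By this observation and coprimality, $X$ and $Y$ are connected, and vertices at even distance are joined by walks with an even number of steps of each length. So cells at even distance in a pivotal row or column are connected.

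Let $(0,0)$ be the lower left corner. Row $0$ and column $0$ are pivotal. A cell in a pivotal row can reach column $0$, and a cell in a pivotal column can reach row $0$. Hence each cell in question is connected to $(0,0)$ or $(1,0)$.

If $p$ and $q$ are both odd, these two cells are not connected on $\mathbb Z^2$. Otherwise $\{p,q\}=\{o,e\}$ with $o$ odd and $e$ even. Column $o$ is pivotal, so $(0,0)\sim(o,e)\sim(o,0)\sim(1,0)$.

(2) Since $|I|\ge p+2q$, every column has edges of both lengths. This gives the first claim.

On the two rows of a $q$-edge, the leaper can follow any walk of $\Pi(p,2q,I)$, switching rows at each $p$-step. By the observation, columns at even distance are joined by such a walk with an even number of $p$-steps. This gives the second claim.

Finally, take a walk on the strip between two cells of the board, and follow its $Y$-projection on the board. If that component of $Y$ has no $q$-edge, we arrive in the target row, in a column congruent to the target's modulo $2q$. This suffices. Otherwise we arrive in a column of the right parity. We then move both this cell and the target along one walk of $Y$ to a row with a $q$-edge, and apply the second claim. ∎

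**Lemma 2.** Let $p>D$ and $t\equiv\tau\pmod{2p}$. Consider a walk in $\mathbb Z$ with steps $\pm p,\pm t$ and displacement $\Delta$, where $|\Delta|\le D$. Suppose that some interval $H$ of at most $p-D$ integers contains $v$ and $v+\tau$ for every $t$-edge $\{v,v+t\}$ of the walk.

Then the number of $p$-steps is even, both in total and between consecutive $t$-steps. Moreover $\Delta=e\tau$, where $e$ is the signed number of $t$-steps.

In particular, this applies to walks in $\Pi(p,t,J)$ when $|J|-t+|\tau|\le p-D$.

*Proof.* Replace each edge $\{v,v+t\}$ by $\{v,v+\tau\}$. This preserves its ends modulo $2p$. The end of one new edge and the start of the next lie in $H$ and are congruent modulo $p$, so they are equal. Hence an even number of $p$-steps separated the old edges, and $|e\tau|<p-D$.

If there are $f$ steps of length $p$, then $\Delta-e\tau\equiv fp\pmod{2p}$ and $|\Delta-e\tau|<p$. So $\Delta=e\tau$ and $f$ is even. ∎

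## 3. Passing between consecutive tails

Use the notation (1), and assume in Lemmas 3 and 4 that $w,z\ge D-r$. Put $\mathcal U=[0,p+z)$ and $\mathcal V=[0,p+w)$. For $s\in\{q,\rho\}$, let $I_s$ and $J_s$ be the smallest intervals containing $\mathcal U\cup(\mathcal U+s)$ and $\mathcal V\cup(\mathcal V+s)$.

On $B_s=I_s\times J_s$ consider the leaper with step lengths $p$ and $|s|$. Thus $B_q$ carries $L$ and $B_\rho$ carries its preceding tail. Both boards have offsets $(w,z)$, and all their sides are at least $p+D$.

For $u\in\mathcal U$ and $\eta\in\mathbb Z/2p\mathbb Z$, define the *column zigzag*
$$Z_s(u,\eta)=\{(u+\alpha s,y):\ \alpha\in\{0,1\},\ y\in J_s,\ y\equiv\eta+\alpha p \pmod{2p}\}.$$
It is a nonempty path of the leaper. Define *row zigzags* $Z'_s(\xi,v)$, for $v\in\mathcal V$, symmetrically. Every edge lies in a zigzag.

The zigzags of the two boards have the same labels. Call a cell of $B_q$ and a cell of $B_\rho$ *partners* if they lie on corresponding zigzags.

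The zigzags $Z_s(u,\eta)$ and $Z'_s(\xi,v)$ meet if and only if, for some $\alpha,\beta\in\{0,1\}$,
$$u+\alpha s\equiv\xi+\beta p,\qquad v+\beta s\equiv\eta+\alpha p\pmod{2p}.$$
Since $q\equiv\rho\pmod{2p}$, these *crossings* are the same on both boards.

**Lemma 3.**

1. The partners of the cells of a non-singleton component of $B_\rho$ all lie in one component of $B_q$.
2. If $S$ is nondegenerate and $r>D$, the partners of the cells of a realisation on $B_q$ all lie in one component of $B_\rho$.

*Proof.* (1) Both coordinates of a non-isolated cell of $B_\rho$ have an $r$-edge, so the cell lies on zigzags of both kinds. Hence all zigzags in the component are joined by chains of crossings. These chains persist on $B_q$.

(2) Let $C$ be the component containing the realisation. The points of $J_\rho$ congruent modulo $p$ to rows of $C$ lie in one component $\Gamma$ of $\Pi(r,p,J_\rho)$. This is because congruent points are joined by $p$-steps, and an edge $\{v,v+q\}$ is congruent to the edge $\{v,v+\rho\}$.

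We claim that $\Gamma$ has a $p$-edge. The points of $J_\rho$ with no $p$-edge form an interval $H$ of at most $p-D$ integers. Suppose $\Gamma\subseteq H$, and apply Lemma 2 to the $Y$-projection of a walk between two cells of the realisation. Since $r>D$, we get $e=0$. So the cells are in the same row and the walk has even length. This makes $S$ degenerate, which proves the claim.

It suffices to show that two zigzags meeting at a cell of $C$ correspond to zigzags in one component of $B_\rho$. This is clear for a crossing. Up to transposition, the remaining case is that of $Z_q(u,\eta)$ and $Z_q(u+q,\eta+p)$, with $u,u+q\in\mathcal U$. Choose $y\in\Gamma$ with $y\equiv\eta\pmod p$. It has an $r$-edge, so cells of row $y$ in $B_\rho$ at distance $2p$ are connected.

If $y\equiv\eta+p\pmod{2p}$, the corresponding zigzags contain $(u+\rho,y)$ and $(u+q,y)$. These are at distance $2cp$, so we are done.

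Otherwise they contain $(u,y)$ and $(u+q+\rho,y)\sim(u+2p+2\rho,y)$. Since $[u,u+q]\subseteq\mathcal U$, the interval $I_\rho$ contains the 4-cycle $Q=\{u,u+\rho,u+p,u+p+\rho\}$ and its translate $Q+p+\rho$.

A $p$-edge $\{t,t+p\}$ of $\Gamma$ extends to the walk $t+r,\ t,\ t+p,\ t+p-r$. Along this walk, the parities of the two step counts take all four values. So some walk from $y$, ending at $y^*$ say, has an odd number of steps of each length. Following it in the two 4-cycles gives
$$(u,y)\sim(u+p+\rho,y^*)\sim(u+2p+2\rho,y).\qquad∎$$

A realisation has *slack $t$* if it can be shifted by $t$ in one of the four axis directions without leaving the board.

**Lemma 4.** A realisation on $B_\rho$ with slack $r$ yields one on $B_q$ with slack $q$. The converse holds if $S$ is nondegenerate and $r>D$.

*Proof.* Let $\{s,s'\}=\{q,\rho\}$, and let $P\subseteq B_s$ be a realisation with slack $|s|$, say horizontally. Its columns lie in $\mathcal U+\alpha s$ for a single $\alpha\in\{0,1\}$. Since $|J_{s'}|\ge p+D$, some shift $jp$ takes its rows into $J_{s'}$. Choose $\alpha'\in\{0,1\}$ with $\alpha'\equiv\alpha+j\pmod2$.

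Then $P+(\alpha's'-\alpha s,\ jp)$ lies in $B_{s'}$, has slack $|s'|$, and consists of partners of the cells of $P$. Apply Lemma 3. ∎

**Lemma 5.** Let $S$ be nondegenerate, $p_i>D$, and $w,z\ge D-p_i$.

1. If $(w,z)\in U_{i+1}$, then $(w+D,z+D)\in U_i$.
2. If $(w,\infty)\in U_l$ for some $l\ge i$, then $(w,q_i)\in U_t$ for all $t\ge i$.

*Proof.* (1) Any cell of the realisation has a move. Extending the board by $D$ in the direction of the long step of that move gives slack $q_{i+1}$. Apply Lemma 4.

(2) Widening the board gives any slack we need, so repeated use of Lemma 4 gives $(w,\infty)\in U_i$. By Lemma 1(2), $L_i$ then realises $S$ at the left end of the board with offsets $(w,q_i)$. This realisation has slack $p_i$, so Lemma 4 lifts it to all later tails. ∎

**Lemma 6.** Let $S$ be nondegenerate, $p_i>D$ and $\delta_i\ge2D$. If $l\ge i$ and $(w,\infty)\in U_l$, then $w>-p_i-D$.

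*Proof.* Suppose otherwise. We may take $w=-p_i-D$. If $l=i$, then $Y$ has no $q_i$-edges. If $l>i$, Lemma 5(2) gives $(w,\infty)\in U_{i+1}$. For $L_{i+1}$ we have $|J|-q+r=p-D$ and $r=p_i>D$.

In both cases Lemma 2 shows that any two cells of the realisation are in the same row and are joined by a walk of even length. So $S$ is degenerate, a contradiction. ∎

## 4. An exact transfer

Lemma 5(1) loses $D$ at every step. We now remove this loss when the leaper is large compared with the offsets.

**Proposition 7.** Let $S$ be nondegenerate, $d=p-r$, and $E\ge D+\max(|w|,|z|)$. Suppose that $r\ge16E$ and $\Lambda\not\subseteq d\Omega$. Then the $(p,q)$-leaper realises $S$ at offsets $(w,z)$ if and only if the $(r,p)$-leaper does.

*Proof.* By transposing, assume $w\le z$. For the smaller leaper use the board
$$A=[-r,p+z)\times[-r,p+w).$$
This is $B_\rho$ if $\rho=-r$, and a translate of $B_\rho$ otherwise. In $A$ the following hold, and likewise for rows with $w$ in place of $z$.

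- Column $x$ has a $p$-edge to the right if and only if $x<z$, and to the left if and only if $x\ge d$.
- It has an $r$-edge to the right if and only if $x<z+d$, and to the left if and only if $x\ge0$.
- If $0\le x<z$, then $\{x-r,x,x+d,x+p\}$ is a 4-cycle.

**Step 1: the centre of $A$ when $d<E$.** For $|x|\le12E$, columns $x$ and $x+d$ are joined through $x+p$ if $x<z$, and through $x-r$ if $x\ge0$. Call these two-step paths *links*, and define links of rows similarly. A link is traversed *inwards* if its long step comes first, and *outwards* otherwise. So the inward traversals are
$$x\to x+d\quad(x<z),\qquad x\to x-d\quad(x\ge d).$$

From a coordinate of absolute value at most $11E$, two steps in the same direction leave $A$. Hence two consecutive leaper moves from a cell in this range either return to the cell, or move one coordinate inwards and the other outwards.

Call a cell *central* if both coordinates have absolute value at most $4E$.

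> **Claim.** Suppose $d<E$. Let $T$ be a set of central cells that lies in one component but not in one coset of $d\Omega$. Let $a\in T$, and let $a'\in a+d\Omega$ be central, with its row equal or linked to that of $a$. Then $a\sim a'$.

To prove this, write $a=(x,y)$, and let $x_0,y_0\in[0,d)$ be the residues of $x,y$ modulo $d$.

Suppose first that $x_0\ge z$ and $y_0\ge w$. Let $\phi(x)$ be the least number of steps $\pm d$ taking $x$ into $[z,d)$, and define $\psi(y)$ similarly using $[w,d)$. An inward traversal lowers the relevant number by one, and an outward traversal raises it by one. So double moves preserve $d(\phi+\psi)$, which is initially at most $10E$.

Thus every walk from $a$ stays in $(a+d\Omega)\cap[-11E,11E]^2$ at even times. At odd times it is not central, because $r-11E>4E$. This gives $T\subseteq a+d\Omega$, a contradiction.

Therefore $x_0<z$ or $y_0<w$. In either case $z\ge1$, so any two columns at distance $d$ in our range are linked.

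Suppose $x_0<z$. Then column $x_0$ is pivotal, and at most $5E/d$ inward traversals take $x$ to $x_0$. Row $y$ has an $r$-edge, so it can move outwards, and can keep doing so in the same direction. Thus $a\sim(x_0,y_1)$, where $|y_1|\le9E$. In the same way $a'\sim(x_0,y_2)$.

These two cells differ by an element of $d\Omega$, so $y_1-y_2\in2d\mathbb Z$. The rows $y_1,y_2$ are joined by a sequence of links, and the number of links must be even. Following these links from the pivotal column $x_0$ connects the two cells.

If $y_0<w$, exchange the roles of the coordinates. This proves the Claim.

**Step 2: from $A$ to $B_q$.** By Lemma 4, we need only consider a realisation $P\subseteq A$ without slack $r$. Its columns satisfy $\min x<0$ and $\max x\ge z+d$, and similarly for its rows. It follows that $d<E$ and $P\subseteq[-E,E]^2$.

Choose $j$ with $E\le2jd<3E$. By the Claim, $P+(2jd,0)$ is a realisation. Its columns are nonnegative, so it has slack $r$, and Lemma 4 applies.

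**Step 3: from $B_q$ to $B_\rho$.** We need only consider a realisation $P\subseteq B_q$ without slack $q$. Then
$$\min x<q,\qquad\max x\ge p+z,\qquad\min y<q,\qquad\max y\ge p+w. \tag{3}$$
Each cell of $P$ has a move, so it satisfies at least one of $x<p+z$, $y<p+w$, $x\ge q$, $y\ge q$. Write each cell as $b=o+(p,p)$.

If $q-p\ge E$, then $P$ cannot have both a column below $p+z$ and a column at least $q$. The same holds for rows. After reflections, all its cells have $x,y<q$. So each cell has $o_x<z$ or $o_y<w$, and by (3) each of these inequalities holds for some cell and fails for another. Hence
$$o\in[z-D,z+D)\times[w-D,w+D)\quad\text{for every cell of }P. \tag{4}$$

If $q-p<E$, then (1) forces $q=2p-r$, so $\rho=-r$ and $q-p=d$. In this case (3) gives $|o_x|,|o_y|\le2E$.

*Case $\rho=r$.* Here (4) holds, so $P\subseteq B_\rho$. Each cell has $x\in\mathcal U$ or $y\in\mathcal V$, and is therefore its own partner. By Lemma 3(2), $P$ is a realisation on $B_\rho$.

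*Case $\rho=-r$.* By the definition of zigzags, $b$ has the following partners in $A$:
$$\begin{aligned}&o+(d,0)\ \text{ if }o_x<z,&\qquad&o+(0,d)\ \text{ if }o_y<w,\\ &o-(d,0)\ \text{ if }b_x\ge q,&&o-(0,d)\ \text{ if }b_y\ge q.\end{aligned}$$
The second line occurs only when $q-p=d<E$, and its conditions then read $o_x\ge d$ and $o_y\ge d$.

Choose for each cell the first available partner in this list, and call the resulting set $T$. By Lemma 3(2), $T$ lies in one component. It does not lie in one coset of $d\Omega$, because $\Lambda\not\subseteq d\Omega$. In particular its cells are not isolated. We show that each chosen partner is connected to $o+(d,0)$. The cells $o+(d,0)$ then form a realisation.

If $d<E$, all these cells are central, and the row of each chosen partner is equal or linked to $o_y$. So the Claim applies.

If $d\ge E$, then $q-p\ge d\ge E$, so (4) holds. We need only consider cells with $o_x\ge z$, whose chosen partner is $(o_x,o_y+d)$. Column $o_x\in[z,d)$ has no $p$-edge, so row $o_y+d$ must have one. Since $o_y+d\ge w$, this forces $o_y\ge0$. Hence $0\le o_y<w$, and rows $o_y$ and $o_y+d$ are both pivotal.

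Such a cell exists by (3), so $w\ge1$, and therefore $z\ge1$. The cells $o+(0,d)$ and $o+(d,0)$ of $A$ are two moves apart on $\mathbb Z^2$. Lemma 1(1) connects them on $A$. ∎

**Corollary 8.** Let $S$ be nondegenerate and $p_j>3D$. Suppose that $j=\kappa$ or $\delta_{j+1}\ge q_j/3$. If $(w,z)\in U_\kappa$ and $D-p_j\le w,z\le q_j$, then $(w+94D,z+94D)\in U_j$.

*Proof.* Take $E=2q_j$. For $j+94\le l<\kappa$ we have $p_l\ge q_j+93\delta_{j+1}\ge16E$. Also $\delta_l>D$, so $\Lambda\not\subseteq\delta_l\Omega$. Proposition 7 therefore takes us down to the tail of depth $\min(\kappa,j+94)$ without loss. Apply Lemma 5(1) at most 94 times. ∎

## 5. Two obstructions

In this section the $(p,q)$-leaper realises $S$ on $[0,n)\times[0,m)$, with offsets $(w,z)$.

**Lemma 9.** Suppose that $\delta=q-p<2D$ and $w\le-3D$.

1. We have $\Lambda\subseteq\langle(2,0),(\delta,\delta)\rangle$. In particular $S$ is monochromatic.
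2. If $z\le-3D$, then $\Lambda\subseteq\mathbb Z(\delta,\delta)$ or $\Lambda\subseteq\mathbb Z(\delta,-\delta)$.
3. If $-p<w\le-9D$ and $w+z\le-8D$, then $\Lambda\subseteq\delta\Omega$.

*Proof.* Since $m<2p-D$, the bands $[0,m-p)$ and $[p,m)$ are more than $D$ apart. Every edge of $Y$ joins the two bands. After a reflection, the realisation lies in the lower band. A walk between two of its cells splits into double moves, each starting and ending in that band. A double move is of one of two kinds:

- $\Delta y=0$ and $\Delta x\in\{0,\pm2p,\pm(2p+2\delta)\}$;
- $\Delta y=\pm\delta$ and $\Delta x\in\{\pm\delta,\pm(2p+\delta)\}$.

This proves (1).

In (2), the columns also split into two bands, and we may reflect the realisation into the left one. Every double move is then $0$ or $\pm(\delta,-\delta)$.

For (3), widen the board so that $z=-8D-w$. Then $D\le z<p-8D$. Put
$$F_1=[\delta+z,p),\qquad F_2=[p+\delta+z,2p).$$
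From a column in either interval, two steps in the same direction leave the board, and the first step has only one possible direction. So a double move starting in $F_1$ preserves $x+y$, and one starting in $F_2$ preserves $x-y$.

Along the walk, track an integer $\xi\equiv x\pmod{2p}$ by dropping the terms $2p$ from the increments listed above. Each increment $(\Delta\xi,\Delta y)$ lies in $\delta\Omega$ and has $|\Delta\xi|\le2\delta$. It suffices to show that the total changes of $\xi$ and $x$ agree.

Otherwise $\xi$ changes by at least $2p-D$ in absolute value. Modulo $2p$, the intervals $F_1$ and $F_2$ are separated on both sides by more than $D$ residues. So the interval between the first and last values of $\xi$ contains a translate $[\alpha,\beta]$ of $F_1$ or $F_2$ by a multiple of $2p$.

Reverse the walk if necessary so that $\xi$ increases overall. Take the part that ends at the first time with $\xi\ge\beta$, and starts one double move after the last earlier time with $\xi\le\alpha$. All its double moves start in the same $F_i$. So along it $y$ changes in absolute value by as much as $\xi$ does, which is at least
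$$\beta-\alpha-2\delta=p-z-3\delta-1.$$
But in the lower band $y$ can change by at most $m-p-1=p+\delta+w-1$. Hence $w+z\ge-4\delta>-8D$, a contradiction. ∎

**Lemma 10.** Suppose that $S$ is nondegenerate, $r\le D<p$ and $w\le-2D$. Then $\Lambda\subseteq\langle(2,0),(p,r)\rangle$. If also $z\le q-4D$, then $\Lambda\subseteq2r\mathbb Z^2$ and $z>q-p-D$.

*Proof.* Take a walk between two cells of the realisation. Since $m-q+r\le p-D$, Lemma 2 applies to its $Y$-projection and gives $\Delta y=e\rho$. In the $X$-projection, the number of $p$-steps has the parity of $e$. The number of $q$-steps there is even, both in total and between consecutive $p$-steps. Thus $\Delta x\equiv ep\pmod2$, which proves the first assertion.

If an odd number of $q$-steps precedes the first $p$-step, then an odd number follows the last. In that case, extend the $X$-walk by one $q$-step at each end, shifting both endpoints in the direction of its first step. The displacement is unchanged, and the walk stays in an interval of $n+D$ integers.

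In either case we can now pair up the $q$-steps. We obtain a walk with steps $\pm p,\pm2q$, with the same $p$-steps and displacement $\Delta x$, in an interval of $n+D$ integers.

If $z\le q-4D$, then $n+D-2q+2r\le p-D$. Lemma 2 with $t=2q$ and $\tau=2\rho$ shows that $2r\mid\Delta x$ and that the number of $p$-steps is even. So $e$ is even and $2r\mid\Delta y$.

If moreover $z\le q-p-D$, then $n+D\le2q$. There are no $2q$-steps, so $\Delta x=0$. This would make $S$ degenerate. ∎

## 6. Proof of Theorem B

### Part 1

Let the board have lower left corner $(0,0)$, and place $S$ in $[0,D]^2$. At offsets $(2D,2D)$ all columns of $S$ are pivotal, so Lemma 1(1) applies.

By symmetry it remains to treat $v=(-p_i,\zeta_i(S))$. Work with $L_i$ at offsets $v+(2D,2D)$, and drop the subscript $i$. The height is $q+2D$, and the width is at least that. So the copy of $S$ has slack $q$. By Lemma 4, it suffices to show that it lies in one component.

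*Line 1.* After a reflection, $\Lambda\subseteq\mathbb Z(\delta,-\delta)$. For $(x,y)\in[0,2D)^2$,
$$(x,y+\delta)\sim(x+q,y+q)\sim(x+\delta,y). \tag{5}$$
These relations connect the copy.

*Line 2.* Here $\delta\le D$, and the columns in $[0,2D)$ are pivotal. If $(x,y)$ and $(x,y+\delta)$ lie in $[0,2D)^2$, the vertical steps $+q,-p,+q,-p$ and (5) give
$$(x,y)\sim(x,y+2\delta)\sim(x+\delta,y+\delta).$$
So both diagonal steps $(\delta,\pm\delta)$ are available in $[0,2D)^2$. They connect each coset of $\delta\Omega$ within that square.

*Line 3.* The width is $2q+2D$, and the columns in $[0,D]$ are pivotal. If $y,y+\rho\in[0,D]$, these rows are joined by one step $+q$ and $2c$ steps $-p$. Doing this twice gives $(x,y)\sim(x,y+2\rho)$. Also $(x,y)\sim(x+2q,y)\sim(x+2\rho,y)$, the last relation by steps of $2p$. Both conclusions hold whenever the end cells lie in $[0,D]^2$, so they connect the copy.

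*Line 4.* Rows $y,y+\delta\in[0,D]$ are joined by the steps $+q,-p$. Following them changes $x$ by an amount congruent to $\delta$ modulo 2. Following the walk above from $y$ to $y+\rho$ changes $x$ by an amount congruent to $p$ modulo 2. By Lemma 1(2), these walks can always be followed, and cells at even distance in these rows are connected. This handles both lattices. ∎

### Parts 2 and 3

Let $(w,z)\in U_L(S)$, and assume $w\le z$ by symmetry. If $w\ge-300D$, take $v=(0,0)$. So assume $w<-300D$.

Then $q>D$. If $w\le-p$, every move has horizontal step $q$, which would make $S$ a monochromatic subset of a column. Hence $w>-p$, and so $p>300D$.

Let $h\in[0,\kappa]$ be the number of indices $i$ with $\delta_i<2D$. By (2), these indices are $1,\dots,h$. We choose an index $j$ depending only on $L$ and $D$.

*Case I: $p_{h+1}\le D$.* Then $h+1<\kappa$. Put $j=h+2$. We have $p_j>2D$ and $\delta_j\ge2D$, so Lemma 6 gives $w>-p_j-D$. Also $q_j\ge2p_j-D\ge\frac32p_j$, so $\delta_j\ge q_j/3$.

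*Case II: $p_{h+1}>D$.* Then $w>-p_{h+1}-D$. This follows from Lemma 6 if $h<\kappa$, and from $w>-p$ if $h=\kappa$. So $p_{h+1}>299D$, which forces $h\ge2$. Put $j=h$. Then $w>-p_j-3D$. If $j<\kappa$, then $\delta_{j+1}\ge p_j+q_j$ by (2).

In both cases $w>-p_j-3D$ and $p_j>297D$. Applying Lemma 5(2) and Corollary 8 to $(w+4D,z+4D)$ gives
$$(w+4D,\infty)\in U_j, \tag{6}$$
$$z\le q_j-4D\ \Longrightarrow\ (w+100D,z+100D)\in U_j. \tag{7}$$
Write $\zeta_j=\zeta_j(S)$. The point $v=(-p_j,\zeta_j)$ will do whenever $z\ge\zeta_j-300D$.

**Case I.** By (6) and Lemma 10, $\zeta_j\le q_j$. So we may assume $z<q_j-300D$. Then (7) and Lemma 10 give $\zeta_j\le q_j-p_j$ and $z>q_j-p_j-101D$, as required.

**Case II with $\Lambda\subseteq\delta_j\Omega$.** Here $\zeta_j\le0$, so we may assume $z<-300D$. Then (7) and Lemma 9(2) give $\zeta_j=-p_j$. Finally $z\ge w>-p_j-3D$.

**Case II with $\Lambda\not\subseteq\delta_j\Omega$.** By (6) and Lemma 9(1),
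$$\Lambda\subseteq\langle(2,0),(\delta_j,\delta_j)\rangle. \tag{8}$$
If $w+z\le-208D$, then $z<p_j-205D$, and (7) contradicts Lemma 9(3). So $w+z>-208D$.

Let $i$ be least with $p_i\ge-w-3D$. Then $2\le i\le j$ and $p_i>297D$, so (2) gives $\delta_i=\delta_j$. By (8),
$$\zeta_i(S)\le q_i=p_{i-1}+\delta_{i-1}+\delta_i<-w+D<z+209D.$$
Thus $v=(-p_i,\zeta_i(S))$ works. This proves part 2.

The last case cannot occur for bichromatic $S$, by (8). Nor can it occur for checkered $S$: there (8) gives $\delta_j\mid g$, so $\Lambda\subseteq g\Omega\subseteq\delta_j\Omega$. For these patterns we have used only $(0,0)$, $(-p_j,\zeta_j(S))$ and, when $z<w$, $(\zeta_j(S^T),-p_j)$. This proves part 3. ∎

## 7. Proof of Theorem A and the Corollary

### Property (a) holds for bichromatic and checkered patterns

Let $u$ be a minimal point of $U_L(S)$. By Theorem B, $u\ge v-(300D,300D)$ for one of at most three points $v$, and $v^+=v+(2D,2D)\in U_L(S)$. By minimality, either $u=v^+$ or some coordinate of $u$ is smaller than that of $v^+$. Such a coordinate has $302D$ possible values, and either coordinate determines a minimal point. So there are at most $3(604D+1)\le1815D$ minimal points.

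### Property (a) fails for all other patterns

**Lemma 11.** Let $S$ be monochromatic, and let $1\le\delta<2D$ satisfy $\delta\mid g_y$ and $\Lambda\not\subseteq\delta\Omega$. Let $L=(1+(t-1)\delta,\ 1+t\delta)$. If $W$ is closed upwards and
$$U_L(S)+(0,2)\subseteq W\subseteq U_L(S)\cup U_L(S^T),$$
then $W$ has at least $(t-11D)/(16D)$ minimal points.

*Proof.* The leaper has depth $t$, with $p_i=1+(i-1)\delta$ and $\delta_i=\delta$. The hypotheses give $\Lambda\subseteq\langle(2,0),(\delta,\delta)\rangle$, so $\zeta_i(S)\le q_i$.

For $11D\le i\le t$, Theorem B(1) gives $(2D-p_i,\ q_i+2D+2)\in W$. Let $(w,z)$ be a minimal point of $W$ below it. Then $(2D-p_i,z)\in W$. Lemma 9(3), applied to $S$ or $S^T$, gives $2D-p_i+z>-8D$. Hence
$$p_i-10D<z\le p_i+6D.$$
So each minimal point arises from at most $16D$ indices $i$. ∎

Let $S$ be monochromatic and not checkered. After transposing if necessary, $g_y\ge1$ and $\Lambda\not\subseteq g_y\Omega$. Indeed, this is clear if $S$ lies in a row or column. Otherwise $\Lambda\subseteq g_x\Omega\cap g_y\Omega$ would force $g_x=g_y$ and make $S$ checkered. Lemma 11, with $\delta=g_y$ and $W=U_L(S)$, shows that (a) fails.

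### The order $D$ is attained

Let $S_0=\{(0,0),(2,0)\}$ and $L=(p,q)=(3t-2,3t+1)$, with $t\ge2$. The pattern $S=S_0\cup\{(q,p)\}$ is bichromatic, with diameter $3t+1$.

Suppose that a component $C$ contains a translate of $S_0$, and add two columns on the right. Translating paths of $C$ by $(2,0)$ shows that now $b\sim b+(2,0)$ for all $b\in C$. Since $p>2$, the component has an edge with horizontal step $q$. After a vertical reflection, this edge is $\{b,b+(q,p)\}$. Hence
$$U_L(S_0)+(0,2)\subseteq U_L(S)\subseteq U_L(S_0).$$
Lemma 11, for $S_0$ and $\delta=3$, gives at least $(t-22)/32$ minimal boards for $S$. This completes part 1.

### Property (b) holds for bichromatic patterns

Put $k_0=4D+1$ and $k=20(k_0+1)=80D+40$. Suppose $\kappa\ge k$. We first claim that
$$l\ge k_0,\quad(w,z)\in U_l\quad\Longrightarrow\quad w,z>D-p_{k_0}. \tag{9}$$
By symmetry it is enough to bound $w$. Let $i=4D$, so that $p_i\ge4D$. If $\delta_i\ge2D$, Lemma 6 gives $w>-p_i-D\ge D-p_{k_0}$. If $\delta_i<2D$ and $w\le D-p_{k_0}$, then $(-3D,\infty)\in U_l$. Lemma 5(2) gives $(-3D,\infty)\in U_i$, contradicting Lemma 9(1). This proves (9).

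By (9) and Lemma 5(2), any coordinate of a point of $U_l$ that exceeds $q_{k_0}$ can be lowered to $q_{k_0}$. So for $l\ge k_0$, the set $U_l$ is the upward closure of its intersection with the square $[-q_{k_0},q_{k_0}]^2$.

Take $E=q_{k_0}+D\le\frac54q_{k_0}$. Since $p_i/i$ is nondecreasing, for $l\ge k$ we have
$$p_l\ge20p_{k_0+1}=20q_{k_0}\ge16E.$$
As $S$ is bichromatic, $\Lambda\not\subseteq d\Omega$ for every $d$. By Proposition 7, $U_{l+1}$ and $U_l$ agree on the square, so they are equal. Hence $U_L(S)=U_{L_k}(S)$.

For the lower bound, let $k$ be any admissible value. The leaper $(t,t+1)$ has tails $(i,i+1)$. For large $t$ it realises $S$ at offsets $(0,1)$ and $(1,0)$, by the connectivity theorem [2, 3]. So $(k,k+1)$ does too, and $S$ fits on both the $(2k+1)\times(2k+2)$ board and its transpose. Thus $D\le2k$.

### Property (b) fails for monochromatic patterns

For $L=(t,t+1)$ with $t\ge2$ we have $\delta_t=1$, so $\zeta_t(S)\le0$. Theorem B(1) gives $(2D-t,2D)\in U_L(S)$. But the tail $L_k=(k,k+1)$ does not depend on $t$, and all its boards have offsets at least $-2k$. So no fixed $k$ works. This completes Theorem A. ∎

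### Journeys

The offsets admitting an $(a,b)$-journey form the set $W=U_L(S)\cup U_L(S^T)$, where $S=\{(0,0),(a,b)\}$. The pattern $S$ is bichromatic when $a+b$ is odd, and checkered when $a=b$. Both positive statements pass to the union.

If $a+b$ is even, the preceding argument disproves (b) for $W$. If also $a<b$, then $(a,b)\notin b\Omega$, and Lemma 11 with $\delta=b$ disproves (a) for $W$. ∎
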